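\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ff}{\mathfrak f}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\VSing}{VSing}
\DeclareMathOperator{\Esc}{Esc}
\DeclareMathOperator{\Div}{Div}

\title[Weighted singular systems over global function fields]{Weighted singular systems of linear forms over global function fields: exact dimension and slices}
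\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Hausdorff and packing dimensions of the set of singular $m\times n$ matrices over every global function field and for all weights. In particular, the upper bound of Bang, Kim and Lim needs no hypothesis on the class number and is attained unless $m=n=1$. More generally, we compute the dimension of the singular set, and of the set of trajectories escaping on average, on almost every translate of every coordinate subspace.
\end{abstract}

\maketitle

\section{Introduction}

A real $m\times n$ matrix is \emph{singular}, in the sense of Khintchine \cite{Khi}, when the constant in Dirichlet's theorem can be made arbitrarily small at all large scales. The Hausdorff dimension of the set of such matrices was found for $(m,n)=(2,1)$ in \cite{C} and for $n=1$ in \cite{CC}. Kadyrov, Kleinbock, Lindenstrauss and Margulis \cite{KKLM} bounded it by $mn-\frac{mn}{m+n}$, and Das, Fishman, Simmons and Urba\'nski \cite{DFSU} proved equality for $(m,n)\ne(1,1)$. For vectors in $\mathbb R^m$ with largest weight $r_1$, the dimension is $m-\frac1{1+r_1}$. This is due to \cite{LSST} for $m=2$ and to \cite{KP,YZ} in general, and Mirzadeh \cite{Mir} extended it to packing dimension and escape on average. For weighted real matrices, Aggarwal and Ghosh \cite{AG} gave an upper bound which is not sharp in general. Solan \cite{Sol} treated general diagonal flows, using a metric adapted to the flow.

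Less is known in positive characteristic. Bang, Kim and Lim \cite{BKL} proved the upper bound $mn-\frac{mn}{m+n}$ for equal weights over global function fields of class number one. Aranov and Kim \cite{AK} showed that it is attained for vectors over $\mathbb F_q((1/T))$. In this article we find the exact dimension for all fields, all $(m,n)\neq(1,1)$ and all weights, and we determine which entries of a typical matrix have to be changed to make it singular.

We first fix the setting. Let $\mathbf K$ be a global function field and $\nu$ a place of $\mathbf K$. Let $F$ be the completion at $\nu$, with valuation ring $\cO$, uniformizer $\pi$, residue field of cardinality $Q$, and absolute value $|\pi|=Q^{-1}$. Let $R$ be the ring of elements of $\mathbf K$ that are regular away from $\nu$. Nothing is assumed about its class group. Dimensions refer to the sup norm.

Fix weights $r=(r_1,\dots,r_m)$ and $s=(s_1,\dots,s_n)$, consisting of positive real numbers with $\sum r_i=\sum s_j=1$. A matrix $A\in M_{m,n}(F)$ is \emph{$(r,s)$-singular} if for every $\eps>0$ and all large $T$ there are $p\in R^m$ and $0\ne y\in R^n$ with
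\begin{equation}\label{eq:sing}
|(Ay+p)_i|\le\eps T^{-r_i},\qquad |y_j|\le T^{s_j}\qquad\text{for all }i,j.
\end{equation}
It is \emph{very singular} if one can take $\eps=T^{-\eta}$ for some $\eta>0$. We denote these sets by $\Sing(r,s)$ and $\VSing(r,s)$. For $r_i=1/m$ and $s_j=1/n$, the first is the set $\Sing(m,n)$ of \cite{BKL}.

Put $[m]=\{1,\dots,m\}$ and $\lambda_{ij}=r_i+s_j$. For a nonempty $S\subset[m]\times[n]$, list the numbers $\lambda_{ij}$, $(i,j)\in S$, as $\lambda_1\ge\lambda_2\ge\cdots$, and let $\lambda(S)$ be their sum. For $0<\delta\le\lambda(S)$ let $l$ be the least index with $\lambda_1+\dots+\lambda_l\ge\delta$, and set
\begin{equation}\label{eq:D}
D_S(\delta)=l-1+\frac{\delta-\lambda_1-\dots-\lambda_{l-1}}{\lambda_l}.
\end{equation}
This expression has the form of the Lyapunov dimension of Kaplan and Yorke \cite{KY}. We write $D$ for $D_{[m]\times[n]}$. Our first result is the following.

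\begin{thm}\label{thm:main}
Let $(m,n)\neq(1,1)$. For every $\mathbf K$, $\nu$, $r$ and $s$,
\[
\dim_H\VSing(r,s)=\dim_H\Sing(r,s)=\dim_P\Sing(r,s)=mn-D(1).
\]
In particular, $\dim_H\Sing(m,n)=\dim_P\Sing(m,n)=mn-\frac{mn}{m+n}$.
\end{thm}

We deduce it from a statement about slices of arbitrary horospherical orbits. Let $d=m+n$ and $X=\SL_d(F)/\SL_d(R)$. Let $g_t$ be the diagonal flow with weights $(r,s)$ and $u_A$ the unipotent matrix attached to $A$ (Subsection \ref{ss:dyn}). A point $x\in X$ \emph{$\delta$-escapes on average} if for each compact $\mathcal K\subset X$ the set $\{t\in\bZ_{\geq1}:g_tx\notin\mathcal K\}$ has lower density at least $\delta$. It \emph{diverges exponentially} if the length of a shortest nonzero vector of $g_tx$ is at most $Q^{-\eta t}$ for some $\eta>0$ and all large $t$. Let $\Esc_\delta(x)$ and $\Div^+(x)$ be the sets of $A$ for which $u_Ax$ has these properties.

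\begin{thm}\label{thm:slice}
Let $x\in X$, $0<\delta\le1$ and $\varnothing\ne S\subset[m]\times[n]$. If $\delta<1$, let $E=\Esc_\delta(x)$. If $\delta=1$, assume $(m,n)\ne(1,1)$ and let $E$ be any set with $\Div^+(x)\subset E\subset\Esc_1(x)$. Then for Haar almost every choice $B\in F^{S^c}$ of the entries outside $S$, the slice $E_B=\{A\in F^S:(A,B)\in E\}$ satisfies:
\begin{enumerate}
\item if $\lambda(S)<\delta$, then $E_B=\varnothing$;
\item if $\lambda(S)\ge\delta$, then $\dim_HE_B=\dim_PE_B=|S|-D_S(\delta)$.
\end{enumerate}
\end{thm}

For equal weights the position of the entries plays no role. Almost every matrix can be made singular by changing a prescribed set of more than $\frac{mn}{m+n}$ entries, and almost no matrix by changing fewer than $\frac{mn}{m+n}$. For instance, almost every horizontal line in $F^2$ meets $\Sing(2,1)$ in dimension $1/3$.

\begin{cor}\label{cor:X}
The set of points of $X$ that $\delta$-escape on average has Hausdorff and packing dimension $\dim X-D(\delta)$, provided that $\delta<1$ or $(m,n)\ne(1,1)$. If $(m,n)\ne(1,1)$, the set of points with divergent trajectory has both dimensions equal to $\dim X-D(1)$.
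\end{cor}

\begin{rem}
Let $n=1$ and $r_1\ge\dots\ge r_m$. Every nonzero subspace $W\subset F^m$ is the image of a coordinate subspace under a lower triangular unipotent matrix, whose conjugates by $g_t$ stay bounded. Since $x$ is arbitrary in Theorem \ref{thm:slice}, almost every translate of $W$ meets $E$ in dimension $\dim W-\delta/(1+r_i)$, where $i$ is the first coordinate not vanishing on $W$. We do not treat general subspaces when $m,n\ge2$. When $\lambda(S)=\delta$ the slices have dimension zero, and we do not decide whether they are empty.
\end{rem}

For the upper bound we use a Margulis function, following the scheme of \cite{EMM,KKLM,BKL}. The usual sums of powers of covolumes do not give the sharp rate for unequal weights. Our function instead measures how long some direction of the expanding cone keeps a whole piece of horosphere in the cusp. It contracts at the sharp exponential rate in all directions of the cone at once (Proposition \ref{prop:Marg}).

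For the lower bound we start from a random matrix and correct some of its digits, creating one cusp excursion after another. As in other constructions of this kind (see \cite{Mir}), quantitative nondivergence \cite{KM} lets the process continue. The new point is that each correction is made along linear forms that vanish on the most recent approximation vectors. Thus a future excursion can be paid for by earlier digits of any prescribed entries.

Section \ref{s:pre} contains preliminaries and Section \ref{s:lin} the linear algebra estimates. We construct the Margulis function in Section \ref{s:Marg} and derive the upper bounds in Section \ref{s:cover}. Section \ref{s:low} contains the correction procedure, and Section \ref{s:end} concludes the proofs.

\section{Preliminaries}\label{s:pre}

\subsection{Global function fields}
Every element of $F$ is a Laurent series in $\pi$ over the residue field. We call its coefficients \emph{digits}. The ring $R$ is discrete and cocompact in $F$, and $\#(R/fR)=|f|$ for $0\ne f\in R$. We write $\log$ for $\log_Q$, and $a(I)=\sum_{i\in I}a_i$ for a vector $a$. Let $\cM=M_{m,n}(\cO)$, with Haar probability measure $\mu$. Implied constants may depend on $\mathbf K,\nu,m,n,r,s$.

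\subsection{Homogeneous dynamics}\label{ss:dyn}
We view $X$ as the set of lattices $gR^d$, $g\in\SL_d(F)$, and write $\sys(x)$ for the least norm of a nonzero vector of $x$. By Mahler's criterion \cite[Theorem 1.1]{KST}, a subset of $X$ is relatively compact if and only if $\sys$ is bounded away from zero on it.

For $\fb=(a,b)\in\bZ^m\times\bZ^n$ put
\[
g_\fb=\operatorname{diag}(\pi^{-a_1},\dots,\pi^{-a_m},\pi^{b_1},\dots,\pi^{b_n}),\qquad
u_A=\begin{pmatrix}I_m&A\\0&I_n\end{pmatrix},
\]
and $\cB(\fb)=\{A:|A_{ij}|\le Q^{-a_i-b_j}\text{ for all }i,j\}$. Then $g_\fb u_Ag_\fb^{-1}\in\SL_d(\cO)$ if and only if $A\in\cB(\fb)$. We call $\fb$ a \emph{shape} if $\sum a_i=\sum b_j$, and denote this common value by $|\fb|$. Shapes are ordered coordinatewise.

Fix shapes $0=\ff_0\le\ff_1\le\cdots$ with $|\ff_t|=t$ and $\ff_t=(rt,st)+O(1)$. (To pass from $t$ to $t+1$, add $1$ to some $a_i\le r_it$ and to some $b_j\le s_jt$.) Put $g_t=g_{\ff_t}$. For equal weights, $g_{mnt}$ differs from the flow of \cite{BKL} by a bounded factor.

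\begin{lem}[Dani's correspondence, cf.\ \cite{Dani}]\label{lem:Dani}
A matrix $A$ is $(r,s)$-singular if and only if $\sys(g_tu_AR^d)\to0$. Moreover $\VSing(r,s)=\Div^+(R^d)$.
\end{lem}
\begin{proof}
A solution of \eqref{eq:sing} with $T=\sqrt\eps\,Q^t$ gives a vector of $g_tu_AR^d$ of norm $\ll\eps^{\min s_j/2}$. Conversely, a vector $g_tu_A(p,y)$ of small norm $\eps$ has $y\ne0$, and it solves \eqref{eq:sing} for $Q^t\le T\le Q^{t+1}$ with $O(\eps)$ in place of $\eps$.
\end{proof}

\subsection{Exterior algebra}
Let $p_1,\dots,p_m,y_1,\dots,y_n$ be the coordinate forms on $F^d$. For $\omega\in\bigwedge^kF^d$ and $I\subset[m]$, $J\subset[n]$ with $|I|+|J|=k$, let $\omega_{I,J}$ be the value of $\bigwedge_{I}p_i\wedge\bigwedge_Jy_j$ at $\omega$. Put $\|\omega\|=\max|\omega_{I,J}|$. Since $p_i\circ u_A=p_i+\sum_jA_{ij}y_j$, every coordinate of $gu_A\omega$ is an affine function of each row of $A$ separately.

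The Hodge operator, followed by the exchange of the two groups of coordinates, is an isometry $\bigwedge^kF^d\to\bigwedge^{d-k}F^d$. For a shape $(a,b)$ it carries $g_{(a,b)}u_A$ to $g_{(b,a)}u_{-{}^tA}$ (see \cite[Lemma 4.2]{BKL}). We refer to this as \emph{duality}.

A subspace $V\subset F^d$ is \emph{$x$-rational} if it has a basis $v_1,\dots,v_k$ in $x$. It is \emph{proper} if $0<k<d$. Put $\omega_V=v_1\wedge\dots\wedge v_k$ and $\iota_V=[V\cap x:\sum Rv_i]$. For $g\in\GL_d(F)$ define
\[
\|gV\|=\|g\omega_V\|/\iota_V .
\]
This is the covolume of $g(V\cap x)$ in $gV$, divided by that of $R^k$ in $F^k$. It does not depend on the basis, and $V\cap x$ need not be free. For $V=0$ and $V=F^d$ we have $\|gV\|=1$ when $g\in\SL_d(F)$.

\begin{lem}\label{lem:geo}
Let $x\in X$, and let $x^*$ be the lattice of linear forms mapping $x$ into $R$.
\begin{enumerate}
\item $\sys(x)\ll\|V\|^{1/\dim V}$ for every $x$-rational $V\ne0$.
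\item $\sys(x)\ll\sys(x^*)^{1/(d-1)}$.
\item If $\|V\|\ge Q^{-h}$ for all $x$-rational hyperplanes, then every point of $F^d$ is at distance $\ll Q^h$ from $x$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is the pigeonhole principle in $V$. For $0\ne\xi\in x^*$, multiplicativity of covolumes gives $\|\ker\xi\|=\|\xi\|/[R:\xi(x)]\le\|\xi\|$, whence (2).

For (3), fix a nontrivial character $\chi$ of $F$. The annihilator of $R$ is a discrete $R$-submodule of $F$, so it lies in $\theta R$ for some $\theta\ne0$. If $x+\pi^{-N}\cO^d\ne F^d$, then this open subgroup is annihilated by $\chi\circ\xi$ for some linear form $\xi\neq0$. Hence $\|\xi\|\ll Q^{-N}$ and $\theta^{-1}\xi\in x^*$. Therefore $Q^{-h}\le\|\ker\xi\|\ll Q^{-N}$.
\end{proof}

\section{Linear algebra estimates}\label{s:lin}

A \emph{block} is a set $\Omega=A_0+M$ of matrices, where $M=M_1\times\dots\times M_m$ and each $M_i$ is a compact $\cO$-module of rows, possibly zero. We give $\Omega$ its uniform probability measure $\bP$, and put
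\[
\|\omega\|_{\fb,\Omega}=\max_{A\in\Omega}\|g_\fb u_A\omega\|,\qquad \|V\|_{\fb,\Omega}=\|\omega_V\|_{\fb,\Omega}/\iota_V .
\]
An affine function $f\not\equiv0$ maps a coset of a compact $\cO$-module uniformly onto a ball or a point. Hence, for integers $j\geq1$,
\begin{equation}\label{eq:aff}
\bP(|f|\le Q^{-j}\max|f|)\le Q^{-j}.
\end{equation}
We apply this one row at a time, freezing the later rows at values where the maximum is attained. For $\omega\neq0$ this gives the first of the estimates
\begin{equation}\label{eq:good}
\bP\big(\|g_\fb u_A\omega\|\le Q^{-mj}\|\omega\|_{\fb,\Omega}\big)\le mQ^{-j},\qquad
\|\omega\|_{\fb,A+M}\le Q^{mj}\|\omega\|_{\fb,A+\pi^jM}.
\end{equation}
The second is also checked row by row. Finally, if a polynomial has degree at most one in each variable, then its maximum over $\cO^N$ is the largest absolute value of a coefficient. Indeed, each coefficient is an alternating sum of values at points of $\{0,1\}^N$.

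For a single matrix, the next inequality is the submodularity of degrees of subbundles that underlies \cite{HN}. It was proved in the language of lattices in \cite{Bang} for class number one.

\begin{lem}\label{lem:sub}
For all $\fb\in\bZ^m\times\bZ^n$, all blocks $\Omega$ and all $x$-rational $V,W$,
\[
\|V\cap W\|_{\fb,\Omega}\,\|V+W\|_{\fb,\Omega}\le\|V\|_{\fb,\Omega}\,\|W\|_{\fb,\Omega}.
\]
Consequently, let $\fb$ be a shape and $h>0$, and suppose that
\[
\psi(V)=\log\|V\|_{\fb,\Omega}+h\dim V\,(d-\dim V)
\]
is nonnegative for all $x$-rational $V$. Then in each dimension at most one $V$ has $\psi(V)<h$.
\end{lem}
\begin{proof}
Choose a basis of $V\cap W$ in $x$ and extend it within $x$ to bases of $V$ and $W$. The four wedge products are then $\omega_1$, $\omega_1\wedge\omega_2$, $\omega_1\wedge\omega_3$ and $\omega_1\wedge\omega_2\wedge\omega_3$. Since $(V\cap x)+(W\cap x)\subset(V+W)\cap x$, we have $\iota_V\iota_W\le\iota_{V\cap W}\iota_{V+W}$.

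Over any non-Archimedean valued field, decomposable vectors satisfy
\[
\|\omega_1\|\,\|\omega_1\wedge\omega_2\wedge\omega_3\|\le\|\omega_1\wedge\omega_2\|\,\|\omega_1\wedge\omega_3\|.
\]
To see this, move $\omega_1$ by an isometry to a multiple of a standard basis vector and pass to the quotient. Now parametrize $\Omega$ by $z\in\cO^N$, using bases of the $M_i$. Then $\|\omega\|_{\fb,\Omega}$ is the norm of $g_\fb u_{A(z)}\omega$ over the field $F(z)$ with its Gauss absolute value. This proves the inequality.

If $V\ne W$ have equal dimension, it follows that $\psi(V)+\psi(W)\ge\psi(V\cap W)+\psi(V+W)+2h$. This gives the last assertion.
\end{proof}

The following is a version of the nondivergence estimate of Kleinbock and Margulis \cite{KM}. We include a proof, since $R$ need not be principal.

\begin{prop}\label{prop:KM}
Let $\fb$ be a shape and $\Omega$ a block with $\|V\|_{\fb,\Omega}\ge1$ for all $x$-rational $V$, and let $h\geq1$. Outside a subset of $\Omega$ of probability $\ll Q^{-h/m}$, we have $\|g_\fb u_AV\|\ge Q^{-d^2h}$ for all $x$-rational $V$.
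\end{prop}
\begin{proof}
We may assume $h>2m$. Let $\psi_j$ be the function of Lemma \ref{lem:sub} for the block $A+\pi^jM$. It is nonincreasing in $j$, and by \eqref{eq:good} it drops by at most $m$ at each step. Also $\psi_0\ge h$ on proper subspaces. For $0<k<d$, let $j_k$ be the first $j$, if there is one, at which some $k$-dimensional $W_k$ has $\psi_j(W_k)<h$. We choose $W_k$ depending only on $A+\pi^{j_k}M$. Then $\psi_{j_k}(W_k)\ge h-m$.

Let $A$ be exceptional. Since $\pi^jM\subset\cB(\fb)$ for large $j$, there is a first $j$ at which some $V$ has $\psi_j(V)<0$. Put $k=\dim V$. We have $\psi_{j-1}\ge0$ and $\psi_{j-1}(V)<h$. Hence $j_k\le j-1$, and $V=W_k$ by Lemma \ref{lem:sub}. It follows that
\[
\|g_\fb u_AW_k\|<Q^{m-h}\|W_k\|_{\fb,A+\pi^{j_k}M}.
\]
Conditionally on $A+\pi^{j_k}M$, this has probability $\ll Q^{-h/m}$ by \eqref{eq:good}. Now sum over $k$.
\end{proof}

\begin{lem}\label{lem:top}
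Let $\omega\in\bigwedge^kF^d$ with $0<k\le m$, and put $f_I(A)=(u_A\omega)_{I,\varnothing}$ for $|I|=k$. Let $\fb=(a,b)\le\fh=(\alpha,\beta)$, and let $\Omega$ be a coset of $\cB(\fb)$. Then, for any $A\in\Omega$,
\[
\max_\Omega|f_I|=\max_{I'\subset I,\ J}Q^{-a(I\smallsetminus I')-b(J)}|(u_A\omega)_{I',J}|,\qquad
\|\omega\|_{\fh,\Omega}=\max_IQ^{\alpha(I)}\max_\Omega|f_I| .
\]
\end{lem}
\begin{proof}
The coefficients of the polynomial $U\mapsto f_I(A+U)$ are the numbers $\pm(u_A\omega)_{I',J}$. This gives the first formula. Every $I'$ with $|I'|\le k$ lies in some $I$, and then $\alpha(I')-\beta(J)\le\alpha(I)-a(I\smallsetminus I')-b(J)$. This gives $\le$ in the second formula, and $\ge$ is clear.
\end{proof}

Taking $\fb=0$, and using duality for $k>m$, we obtain for every shape $\fh\ge0$ and $0<k<d$
\begin{equation}\label{eq:expand}
\|\omega\|_{\fh,\cM}\ge Q^{\min\fh}\|\omega\|,
\end{equation}
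where $\min\fh$ is the smallest coordinate of $\fh$. The main estimate of this section is the following.

\begin{prop}\label{prop:back}
Let $0\le\fb\le\fh$ be shapes with $|\fb|=L\ge1$ and $|\fh|\ge2d^2L$, and let $0\ne\omega\in\bigwedge^kF^d$ with $0<k<d$. To each $A\in\cM$ one can assign an integer $j(A)\in[0,2dL]$ and a shape $0\le\fh'\le\fh$ such that
\[
|\fh'|=|\fh|-j(A),\qquad \|\omega\|_{\fh',\cM}\le\|\omega\|_{\fh,A+\cB(\fb)},
\]
and $\mu\{A:j(A)=j\}\ll L^dQ^{-j}$ for all $j$.
\end{prop}
\begin{proof}
By duality we may assume $k\le m$. Write $\fh=(\alpha,\beta)$ and $\theta=\|\omega\|_{\fh,A+\cB(\fb)}$. Let $\Omega_i$ be the block of matrices in $\cM$ whose first $i$ rows agree with those of $A$ modulo $\cB(\fb)$. Thus $\Omega_0=\cM$ and $\Omega_m=A+\cB(\fb)$. Put
\[
F_I^i=\max_{\Omega_i}|f_I|,\qquad j_i=\max_{I:\,f_I\not\equiv0}\log(F_I^{i-1}/F_I^i),\qquad j(A)=j_1+\dots+j_m .
\]
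Since $\pi^{2L}\cM\subset\cB(\fb)$, we have $0\le j_i\le2L$. By \eqref{eq:aff}, the probability that $j_i\ge j$, given $\Omega_{i-1}$, is at most $2^mQ^{-j}$. This proves the measure estimate.

We construct $\alpha^m=\alpha,\alpha^{m-1},\dots,\alpha^0$ such that
\begin{equation}\label{eq:inv}
Q^{\alpha^i(I)}F_I^i\le\theta\quad\text{for all }I.
\end{equation}
For $i=m$ this is Lemma \ref{lem:top}. Let $\alpha_{i_*}$ be a largest coordinate of $\alpha$, so that $\alpha_{i_*}\ge(2m+4)L$. To pass from $\alpha^i$ to $\alpha^{i-1}$, subtract $j_i$ from the $i$-th coordinate if $\alpha_i\ge2L$, and from the $i_*$-th coordinate otherwise. All coordinates stay nonnegative, and the $i_*$-th stays at least $4L$.

Inequality \eqref{eq:inv} clearly persists if $i\notin I$, or if $I$ contains the coordinate that was decreased. The remaining case is $\alpha_i<2L$, $i\in I$, $i_*\notin I$. Here $F_I^{i-1}\le\max(F_I^i,G)$, where $G$ is the maximum of the absolute value of the linear part of $f_I$ in row $i$. This maximum is taken with row $i$ ranging over $\cO^n$ and the other rows ranging as in $\Omega_i$. Let $I_*=(I\smallsetminus\{i\})\cup\{i_*\}$. Up to sign, the same expression is the linear part of $f_{I_*}$ in row $i_*$. Hence $G\le Q^{2L}F_{I_*}^i$, and
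\[
Q^{\alpha^{i-1}(I)}G=Q^{\alpha^i(I)}G\le Q^{\alpha^i_i-\alpha^i_{i_*}+2L}\,\theta\le\theta .
\]
This proves \eqref{eq:inv}. Finally, choose $0\le\beta'\le\beta$ with the same sum as $\alpha^0$, and put $\fh'=(\alpha^0,\beta')$. Lemma \ref{lem:top} gives $\|\omega\|_{\fh',\cM}\le\theta$.
\end{proof}

\section{The Margulis function}\label{s:Marg}

Fix an integer $L\ge1$. We say that a shape $\fh\ge0$ \emph{traps} $x\in X$ if some proper $x$-rational $V$ satisfies
\[
\log\|V\|_{\fh,\cM}\le-2dL\dim V\,(d-\dim V).
\]
Define
\[
\Phi(x)=\sum_{\fh\text{ traps }x}Q^{|\fh|}\in[0,\infty].
\]
Note that $\Phi(u_Ax)=\Phi(x)$ for $A\in\cM$.

\begin{prop}\label{prop:Marg}
There are $c_0>0$, independent of $L$, and $C(L)>0$ such that for every shape $\fb\ge0$ with $|\fb|=L$ and every $x\in X$,
\[
\int_\cM\Phi(g_\fb u_Ax)\,d\mu(A)\le c_0L^{2d}Q^{-L}\Phi(x)+C(L).
\]
\end{prop}
\begin{proof}
For $\fh\ge\fb$, let $P(\fh)$ be the measure of the set of $A$ such that $\fh-\fb$ traps $g_\fb u_Ax$. This condition says that some proper $x$-rational $V$ satisfies
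\begin{equation}\label{eq:trap}
\log\|V\|_{\fh,A+\cB(\fb)}\le-2dL\dim V\,(d-\dim V).
\end{equation}
The integral equals $\sum_{\fh\ge\fb}Q^{|\fh|-L}P(\fh)$. The terms with $|\fh|<2d^2L$ are absorbed in $C(L)$. For the others we claim that
\begin{equation}\label{eq:P}
P(\fh)\ll L^d\sum_{\fh'}Q^{|\fh'|-|\fh|},
\end{equation}
the sum being over the shapes $\fh'\le\fh$ that trap $x$ and have $|\fh'|\ge|\fh|-2dL$. Each $\fh'$ occurs for $\ll L^d$ shapes $\fh$, so \eqref{eq:P} implies the proposition.

If $\fh$ itself traps $x$, then \eqref{eq:P} is trivial. Otherwise the function $\psi$ of Lemma \ref{lem:sub}, formed with $\fh$, $\cM$ and $h=2dL$, is nonnegative. If $V$ satisfies \eqref{eq:trap} for some $A$, then $\psi(V)\le2mL<h$ by \eqref{eq:good}. So there is at most one such $V$ in each dimension. Apply Proposition \ref{prop:back} to $\omega_V$. Whenever \eqref{eq:trap} holds, the resulting shape $\fh'$ traps $x$, and \eqref{eq:P} follows.
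\end{proof}

\begin{lem}\label{lem:Phi}
\begin{enumerate}
\item If $N\in\bZ_{\ge0}$ and $\sys(x)\le Q^{-N-2d^2L}$, then $\Phi(x)\ge Q^N$.
\item If $t$ is large in terms of $\sys(x)$, then $\Phi(g_tu_Ax)$, $A\in\cM$, is bounded in terms of $t$ and $\sys(x)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The line through a shortest vector shows that every $\fh\geq0$ with $|\fh|=N$ traps $x$.

(2) By Lemma \ref{lem:geo}, $\|u_AV\|=\|V\|\ge c$ for all $x$-rational $V$, with $c>0$ depending on $\sys(x)$. Suppose that $\fh=(\alpha,\beta)$ traps $g_tu_Ax$ by means of $g_tu_AV$. By duality assume $k=\dim V\le m$. Let $(I',J)$ index a largest coordinate of $\omega=u_A\omega_V$. Lemma \ref{lem:top} gives
\[
Q^{\alpha(I)}|(g_t\omega)_{I',J}|\le\iota_V\qquad\text{for all }I\supset I'\text{ with }|I|=k.
\]
If $J=\varnothing$, this forces $cQ^{\min\ff_t}\le1$, which is false for large $t$. So $|I'|<k$, and every $i\in[m]$ belongs to such a set $I$. Hence $Q^{\alpha_i}\le Q^t/c$ for all $i$, which bounds $|\fh|$.
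\end{proof}

\section{Covering estimates}\label{s:cover}

For $\rho>0$ and $0<\delta\le1$ put
\[
Z_t(x,\delta,\rho)=\big\{A\in\cM:\#\{1\le t'\le t:\sys(g_{t'}u_Ax)<\rho\}\ge\delta t\big\}.
\]
This set is a union of cosets of $\cB(\ff_t)$.

\begin{thm}\label{thm:LD}
For each $\eps>0$ there is $\rho>0$ such that $\mu(Z_t(x,\delta,\rho))\le CQ^{-(\delta-\eps)t}$ for all $x$, $\delta$ and $t$. Here $C$ depends only on $\eps$ and $\sys(x)$.
\end{thm}
\begin{proof}
Choose $L$ with $\kappa:=c_0L^{2d}Q^{-L}<1$ and $4c_0L^{2d}\le Q^{\eps L}$, where we may assume $c_0\ge1$. Put $H=C(L)/\kappa$ and $\Phi_k=\Phi(g_{kL}u_Ax)$. The variable $\Phi_k$ is measurable with respect to the partition $\mathcal F_k$ of $\cM$ into cosets of $\cB(\ff_{kL})$. Proposition \ref{prop:Marg} with $\fb=\ff_{(k+1)L}-\ff_{kL}$ gives $\mathbb E(\Phi_{k+1}\mid\mathcal F_k)\le\kappa(\Phi_k+H)$.

Let $w_k=\kappa^{-1}$ if $\Phi_k>H$, and $w_k=1$ otherwise. Then $w_k(\Phi_k+H)\le2\kappa^{-1}\Phi_k+2H$, so
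\[
\mathbb E\big(w_{k+1}(\Phi_{k+1}+H)\mid\mathcal F_k\big)\le4(\Phi_k+H).
\]
By Lemma \ref{lem:Phi}(2), some $\Phi_{k_0}$ is bounded. Hence $\mathbb E\prod_{k_0<k\le t/L}w_k\le C\,4^{t/L}$.

By Lemma \ref{lem:Phi}(1), if $\rho$ is small, then $\sys(g_{t'}u_Ax)<\rho$ implies $\Phi_{\lfloor t'/L\rfloor}>H$. So on $Z_t(x,\delta,\rho)$ the product is at least $\kappa^{-\delta t/L+k_0+1}$. Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:slice}]
Since $u_{A+A_0}x=u_A(u_{A_0}x)$, it suffices to consider $A\in\cM$. Fix a small $\eps>0$, take $\rho$ from Theorem \ref{thm:LD}, and put $Z_t=Z_t(x,\delta-\eps,\rho)$. Then
\[
\Esc_\delta(x)\cap\cM\subset\bigcup_{t_0}\bigcap_{t\ge t_0}Z_t.
\]
By Markov's inequality and the Borel--Cantelli lemma, for almost every $B$ the slice $(Z_t)_B$ has measure at most $Q^{-(\delta-3\eps)t}$ for all large $t$. This slice is a union of boxes with sides comparable to $Q^{-\lambda_{ij}t}$, $(i,j)\in S$. If $\lambda(S)<\delta-3\eps$, it is therefore empty for large $t$. This proves (1).

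If $\lambda(S)\ge\delta$, let $l$ be as in \eqref{eq:D}. Passing to the $Q^{-\lambda_lt}$-neighborhood of the slice multiplies its measure by $\ll\prod_{i<l}Q^{(\lambda_i-\lambda_l)t}$. So this neighborhood has measure
\begin{equation}\label{eq:nbhd}
\ll Q^{-(\lambda_lD_S(\delta)-3\eps)t}.
\end{equation}
Thus $\bigcap_{t\ge t_0}(Z_t)_B$ has upper box dimension at most $|S|-D_S(\delta)+3\eps/\lambda_l$. Letting $\eps\to0$ along a sequence gives $\dim_PE_B\le|S|-D_S(\delta)$.
\end{proof}

\section{Correcting the digits of a random matrix}\label{s:low}

We index the digit of $\pi^N$ in the entry $A_{ij}$ by $(i,j,N)$. This section is devoted to the following proposition.

\begin{prop}\label{prop:digits}
Let $0<\delta\le1$ and $\lambda(S)>\delta$, and assume $(m,n)\ne(1,1)$ if $\delta=1$. For each $\sigma>0$ there is a set $\cD\subset S\times\bZ_{\ge0}$ with
\[
\limsup_{N\to\infty}\frac1N\#\{(i,j,N')\in\cD:N'<N\}\le D_S(\delta)+\sigma
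\]
and with the following property. For every $x\in X$, almost every $A\in\cM$ can be turned into an element of $\Esc_\delta(x)$, and of $\Div^+(x)$ if $\delta=1$, by changing only digits indexed by $\cD$.
\end{prop}

By Lemma \ref{lem:geo}(2), exponential divergence is preserved on passing to dual lattices. Hence we may transpose, and assume that $m\ge2$ if $\delta=1$. We order the columns so that $s_1\ge\dots\ge s_n$. For $J\subset[n]$ we write $\lambda_i(J)=\sum_{j\in J}\lambda_{ij}$.

\subsection{Choice of parameters}
Let $S_i$ be the part of $S$ in row $i$. Distributing $\delta$ over the largest $\lambda_{ij}$ gives numbers $0\le c_i\le\lambda(S_i)$ with $\sum c_i=\delta$ and $\sum D_{S_i}(c_i)=D_S(\delta)$, where $D_{S_i}(0)=0$. After a small perturbation we obtain a vector $c^0$ with the following properties:
\begin{itemize}
\item $0<c^0_i<\lambda(S_i)$ if $S_i\ne\varnothing$, and $c_i^0=0$ otherwise;
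\item $\sum c^0_i=\delta$ and $\sum D_{S_i}(c_i^0)<D_S(\delta)+\sigma/2$;
\item $c^0\ne r$.
\end{itemize}
The last property is automatic if $S$ meets only one row.

For $c\in\mathbb R_{\ge0}^m$, $P\subset[m]$ and $P'\subset[n]$, define
\[
G_{ij}=\min\Big(\lambda_{ij},\ \sum_{j'\ge j}\lambda_{ij'}-c_i\Big),\qquad
\gamma_c(P,P')=1-r(P)-s(P')+\max_{\mathcal N}\sum_{(i,j)\in\mathcal N}G_{ij}.
\]
Here $\mathcal N$ runs over the matchings in $P\times P'$, that is, the possibly empty sets of pairs with distinct rows and distinct columns.

\begin{lem}\label{lem:drift}
Let $(P,P')$ be different from $([m],\varnothing)$ and $(\varnothing,[n])$. Then $\gamma_{c^0}(P,P')>0$, except possibly when $c^0$ is a standard basis vector $e_i$ and $(P,P')=(\{i\},\{n\})$.
\end{lem}
\begin{proof}
Write $c=c^0$. Call $(i,j)$ \emph{free} if $G_{ij}=\lambda_{ij}$. Take a maximal matching by free pairs, containing a pair in column $n$ if $P\times P'$ has a free pair in that column. Let $P_1$ and $P_1'$ be the unmatched rows and columns. This matching has value $1-r(P_1)-s(P_1')$. If $P_1$ or $P_1'$ is empty, the value is positive by the assumption on $(P,P')$.

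Otherwise let $j=\min P_1'$. By maximality, $c_i>\sum_{j'>j}\lambda_{ij'}$ for every $i\in P_1$. Adding a pair $(i,j)$ with $i\in P_1$ gives a value of at least
\[
1-r(P_1\smallsetminus\{i\})-c_i+(n-j)r_i .
\]
If $j<n$, then $c>r$ on $P_1$, and the value is at least $1-c(P_1)+r_i>0$.

Let $j=n$, and choose $i\in P_1$ minimizing $c_i-r_i$. If $c_i<r_i$, the value exceeds $1-r(P_1)\ge0$. Otherwise it is at least $1-c(P_1)\ge0$, and it can vanish only if $c(P_1)=1$ and $c=r$ on $P_1\smallsetminus\{i\}$. If $|P_1|\ge2$, minimality then gives $c=r$ on $P_1$. So $r(P_1)=1$ and $c=r$, which is excluded. Thus $P_1=\{i\}$ and $c=e_i$. Every pair $(i',n)$ with $i'\ne i$ is now free, while column $n$ is unmatched. Hence $P=\{i\}$, the matching is empty, and $P'=\{n\}$.
\end{proof}

We speak of the \emph{special case} when $c^0$ is a standard basis vector. We then number the rows so that $c^0=e_1$, and call $(\{1\},\{n\})$ the \emph{special pair}.

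Put $c=(\tau/\delta)c^0$ with $\tau>\delta$. By continuity there is $\gamma\in(0,1)$ such that, for all $\tau$ close to $\delta$, we have $\gamma_c\ge\gamma$ on all non-special pairs in Lemma \ref{lem:drift}. Put $\zeta=\gamma/(2d^2)$. Fix such a $\tau<\delta+\zeta/8$, with $\tau<1$ if $\delta<1$. We take it so close to $\delta$ that $c_i<\lambda(S_i)$ for $S_i\neq\varnothing$ and $\sum D_{S_i}(c_i)<D_S(\delta)+\sigma/2$.

Next let $\eps>0$ be small in terms of all these choices, and set
\[
t_k=\lceil(1+\eps)^k\rceil,\qquad L_k=\eps t_k,\qquad h_k=\lceil\eps L_k\rceil .
\]
We consider only large $k$. At step $k$ we abbreviate $L=L_k$ and $h=h_k$, and we write $\approx$ for equality up to $O(h)$. \emph{The implied constants do not depend on $\eps$ or $k$}, so $O(h)$ is an arbitrarily small fraction of $L$. For $|i|\le n+1$ we have $t_{k+i}\approx t_k+iL$ and $L_{k+i}\approx L$.

Choose shapes $\fb_k=(a^k,b^k)$ with $|\fb_k|=t_k$ and
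\[
a_i^k=r_it_k+(\tau r_i-c_i)L_k+O(1),\qquad b_j^k=s_jt_k+O(1).
\]
Then $\fb_{k+1}-\fb_k\approx(rL,sL)$. In particular $\fb_k$ increases with $k$. Put $H_k=d^2h_k+C_0$, with $C_0$ a large integer constant, and
\[
\rho_{i,k}=Q^{H_k-a_i^k-c_iL_k}.
\]

\subsection{Linear forms vanishing on recent vectors}
For a column $y$ and a row $\eta$ of length $n$, put
\[
|y|_k=\max_jQ^{-b_j^k}|y_j|,\qquad|\eta|_k=\max_jQ^{b_j^k}|\eta_j| .
\]
We will choose vectors $y^k\in F^n$ for $k>k_0-n$, where $k_0$ is large. For $J=\{j_1<\dots<j_l\}\subset[n]$, let $\Delta_k^J(y)$ be the minor, on the coordinates in $J$, of the matrix $(y,y^{k-1},\dots,y^{k-l+1})$. It is a linear form in $y$. We call $y^k$ \emph{generic} if $|y^k|_k\le Q^{H_k}$ and $|\Delta_k^J(y^k)|\ge|\Delta_k^J|_k$ for each nonempty $J$ for which the minor is defined.

\begin{lem}\label{lem:eta}
Let $k\ge k_0$, and let $y^{k'}$ be generic for all $k'<k$. For $J$ as above, there is a multiple $\eta=\eta_k^J$ of $\Delta_k^J$ with $\eta_{j_l}=1$. It is supported on $J$, vanishes on $y^{k-1},\dots,y^{k-l+1}$, and has the following properties.
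\begin{enumerate}
\item $\log|\eta|_{k-l}\approx s_{j_l}t_{k-l}$ and $\log|\eta|_k\approx s_{j_l}t_{k-l}+s(J)L$.
\item $\log|\eta|_{k'}\approx b_{j_1}^{k'}+\log|\eta_{j_1}|$ for $k'\in\{k-1,k\}$.
\item If $y^k$ is generic, then $\log|\eta(y^k)|\approx\log|\eta|_k$.
\item There is a constant $C_1$ such that, if $\xi\in F$ and $i\in[m]$ satisfy
\begin{equation}\label{eq:adm}
\log|\xi\eta|_k\le-a_i^k+(\lambda_i(J)-c_i)L-C_1h,
\end{equation}
then $|\xi\eta|_{k-l}\le Q^{-a_i^{k-l}}$, and $|\xi\eta(y^{k'})|\le\rho_{i,k'}$ for $k_0\le k'<k$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\sigma_e=s_{j_e}$, so that $\sigma_1\ge\dots\ge\sigma_l$. For generic vectors we claim that
\begin{equation}\label{eq:minor}
\log|\Delta_k^J(y^k)|\approx\sum_{e=1}^l\sigma_et_{k-e+1}.
\end{equation}
By genericity, the left side is $\approx\log|\Delta_k^J|_k$. The coefficient of $y_{j_e}$ in $\Delta_k^J$ is $\pm\Delta_{k-1}^{J\smallsetminus\{j_e\}}(y^{k-1})$, or $1$ if $l=1$. So \eqref{eq:minor} follows by induction on $l$: by the rearrangement inequality, the maximum over $e$ is attained at $e=1$ up to $O(h)$.

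In particular the coefficients of $\Delta_k^J$ on $J$ are nonzero. Taking their quotients gives, for $k-l\le k'\le k$,
\[
b_{j_e}^{k'}+\log|\eta_{j_e}|\approx\sigma_lt_{k'}+\sum_{f=e}^{l-1}(\sigma_f-\sigma_{f+1})(t_{k'}-t_{k-f}).
\]
For $k'=k-l$ all terms of the sum are nonpositive. For $k'\ge k-1$ they are all nonnegative. This proves (2) and the first part of (1). For $k'=k$ and $e=1$, the right side is $\approx\sigma_lt_k+(s(J)-l\sigma_l)L$, which gives the rest of (1). Part (3) follows from the definition of genericity.

Finally, $a_i^k\approx a_i^{k-l}+lr_iL$ and $\lambda_i(J)=lr_i+s(J)$. So for large $C_1$, (1) and \eqref{eq:adm} give $\log|\xi\eta|_{k-l}\le-a_i^{k-l}-c_iL_{k-l}$. Both $|\xi\eta|_{k'}$ and $a_i^{k'}+c_iL_{k'}$ are nondecreasing in $k'$, so the same bound holds with any $k'\le k-l$ in place of $k-l$. As $|y^{k'}|_{k'}\le Q^{H_{k'}}$, this proves (4) for such $k'$. For $k-l<k'<k$ we have $\eta(y^{k'})=0$.
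\end{proof}

\subsection{The construction}
\begin{proof}[Proof of Proposition \ref{prop:digits}]
Fix $x\in X$ and a large $k_0$. In this proof, rational means $x$-rational. Let $A$ be uniformly distributed in $\cM$, and put $A_{k_0-1}=A$. For $k\ge k_0$ we choose vectors $v^k=(p^k,y^k)\in x$ with $y^k$ generic, and matrices $A_k=A_{k-1}+U_k$ with $U_k$ supported on $S$. Put $M^{k_0-1}=\cM$ and
\[
M^k=\{U\in\cB(\fb_k):|(Uy^{k'})_i|\le\rho_{i,k'}\text{ for all $i$ and }k_0\le k'\le k\}.
\]
These modules decrease, and $\Omega_k=A_k+M^k$ is a block. All choices up to step $k$ will depend only on the coset $A+M^k$. Hence, given these choices, $A_k$ is uniformly distributed in $\Omega_k$. Every $A'\in\Omega_k$ will satisfy
\begin{equation}\label{eq:target}
|(A'y^{k'}+p^{k'})_i|\le\rho_{i,k'}\qquad\text{for all $i$ and }k_0\le k'\le k.
\end{equation}

In the special case we need two auxiliary vectors. With $z=z_k=\lfloor\zeta L_k\rfloor$, put
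\[
\fb_k^+=\big(a^k+z(m-1,-1,\dots,-1),\,b^k\big),\qquad\fb_k^-=\big(a^k-mz(0,1,\dots,1),\,b^k\big).
\]
The first is a shape. We call a rational $V$ of dimension $m$ \emph{thin} at step $k$ if
\[
\log\|g_{\fb_k^-}u_{A_{k-1}}V\|\le-(m-1)mz+z/3 .
\]
Step $k$ is carried out only if
\begin{equation}\label{eq:bal}
\|g_{\fb_k}u_{A_{k-1}}V\|\ge Q^{-d^2h_k}\quad\text{for all rational }V
\end{equation}
and, in the special case, at most one subspace is thin. Otherwise the construction fails. Since $\fb_k^-\le\fb_k$, these conditions depend only on $A_{k-1}+\cB(\fb_k)$.

\medskip\noindent\textbf{Step 1: the vector $v^k$.}
Suppose we are given at most $2^n$ nonzero linear forms $f$ on $F^d$. By \eqref{eq:aff}, there is a point $w\in\pi^{-H_k}\cO^d$ with $|f(w)|\ge Q^{H_k-n}\|f\|$ for all of them. By \eqref{eq:bal} and Lemma \ref{lem:geo}(3), if $C_0$ is large, there is $v^k\in x$ such that $g_{\fb_k}u_{A_{k-1}}v^k$ lies within $Q^{H_k-n-1}$ of $w$. This vector satisfies the same inequalities as $w$.

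We apply this to the $2^n-1$ forms $\Delta_k^J$, written in the rescaled coordinates. If there is a thin subspace, we add a form vanishing on its image. We obtain $v^k\in x$ such that
\begin{equation}\label{eq:v}
\|g_{\fb_k}u_{A_{k-1}}v^k\|\le Q^{H_k},\qquad y^k\text{ is generic},\qquad v^k\text{ lies in no thin subspace}.
\end{equation}
These properties depend only on $A_{k-1}+\cB(\fb_k)$. We take the first such $v^k$ in a fixed enumeration of $x$. The initial generic vectors $y^k$, $k_0-n<k<k_0$, are chosen in the same way in $F^n$, without reference to $x$.

\medskip\noindent\textbf{Step 2: the correction $U_k$.}
Choose a representative $A'$ of the coset $A_{k-1}+M^k$, depending only on that coset. Put $\varepsilon_i=(A'y^k+p^k)_i$, so that $\log|\varepsilon_i|\le H_k-a_i^k$. If $c_i=0$, then $|\varepsilon_i|\le\rho_{i,k}$, and we let row $i$ of $U_k$ be zero.

Let $c_i>0$. Let $J=J_i=\{j_1<\dots<j_l\}$ be the shortest initial segment of the columns of $S_i$ with $\lambda_i(J)>c_i$. Put $J^-=J\smallsetminus\{j_l\}$ and $\theta_i=c_i-\lambda_i(J^-)\in[0,\lambda_{ij_l})$. By Lemma \ref{lem:eta}(1) and (3),
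\[
\log|\varepsilon_i/\eta_k^J(y^k)|\le N_k+O(h),\qquad\text{where }N_k=-a_i^k-s_{j_l}t_{k-l}-s(J)L.
\]
Let $\xi$ be obtained from the Laurent series $-\varepsilon_i/\eta_k^J(y^k)$ by deleting all terms of absolute value less than $Q^{N_k-\theta_iL-C_2h}$, where $C_2$ is a large constant. Then $\log|\xi\eta_k^J|_k\le-a_i^k+O(h)$. Since $\lambda_i(J)>c_i$ and $\eps$ is small, \eqref{eq:adm} holds. The new error $\varepsilon_i'=\varepsilon_i+\xi\eta_k^J(y^k)$ satisfies
\[
\log|\varepsilon_i'|\le-a_i^k+(\lambda_i(J^-)-c_i)L-C_2h+O(h).
\]
If $J^-=\varnothing$, then $|\varepsilon_i'|\le\rho_{i,k}$, and we let row $i$ of $U_k$ be $\xi\eta_k^J$. Otherwise we let it be
\[
\xi\eta_k^J-\frac{\varepsilon_i'}{\eta_k^{J^-}(y^k)}\,\eta_k^{J^-}.
\]
The second term removes the error. For large $C_2$ it satisfies \eqref{eq:adm} with $J^-$ in place of $J$.

By Lemma \ref{lem:eta}(4), the earlier conditions in \eqref{eq:target} are preserved. So \eqref{eq:target} holds on $\Omega_k$. Moreover,
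\begin{equation}\label{eq:U}
U_k\in\cB(\fb_{k-n})\qquad\text{and}\qquad U_k\in\pi^{-O(h)}\cB(\fb_k).
\end{equation}
It follows from \eqref{eq:bal}, \eqref{eq:v} and \eqref{eq:U} that
\begin{equation}\label{eq:bal2}
\log\|g_{\fb_k}u_{A_k}V\|\ge-O(h)\ \text{ for all rational }V,\qquad\log\|g_{\fb_k}u_{A_k}v^k\|\le O(h).
\end{equation}

\medskip\noindent\textbf{Step 3: the construction continues with high probability.}
For $j\in[n]$, let $\phi_j$ be a multiple of $\eta_{k+1}^{\{j,\dots,n\}}$ with $|\phi_j|_k=1$. By Lemma \ref{lem:eta}(2), the $\phi_j$ form a triangular basis which, together with its inverse, is bounded by $Q^{O(h)}$ for the norm $|\cdot|_k$. The same lemma gives $\log|\phi_j|_{k+1}\approx s_jL$. Note that $\phi_j(y^k)=0$ for $j<n$.

For a proper rational $V$ put $\omega=u_{A_k}\omega_V$. For $P\subset[m]$ and $P'\subset[n]$ with $m-|P|+|P'|=\dim V$, define
\[
w(P,P')=\log\Big|\Big\langle\bigwedge_{i\notin P}\pi^{-a_i^k}p_i\wedge\bigwedge_{j\in P'}\phi_j,\ \omega\Big\rangle\Big|-\log\iota_V .
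\]
By \eqref{eq:bal2}, $\max w(P,P')\ge-O(h)$.

\medskip\noindent\textbf{Claim 1.} \emph{$\log\|V\|_{\fb_{k+1},\Omega_k}\ge w(P,P')+\gamma_c(P,P')L-O(h)$.}

\smallskip
By Lemma \ref{lem:eta}(4) at step $k+1$, there are $\xi_{ij}\in F$ with
\[
\log|\xi_{ij}|\approx-a_i^k+(G_{ij}-\lambda_{ij})L
\]
such that $M^k$ contains the matrix $U^{ij}$ whose only nonzero row is the $i$-th, equal to $\xi_{ij}\phi_j$. Indeed, the first term of the minimum defining $G_{ij}$ ensures membership in $\cB(\fb_k)$, and the second ensures \eqref{eq:adm}.

Let $\mathcal N$ be a matching with unmatched rows $P_1$ and unmatched columns $P_1'$. For $U=\sum_{\mathcal N}z_{ij}U^{ij}$ with $z_{ij}\in\cO$, evaluate $u_U\omega$ on the form
\[
\bigwedge_{i\notin P_1}\pi^{-a_i^{k+1}}p_i\wedge\bigwedge_{j\in P_1'}\phi_j .
\]
The result has degree at most one in each $z_{ij}$. The coefficient of $\prod z_{ij}$ is obtained by replacing each matched $p_i$ by $\xi_{ij}\phi_j$. Its logarithmic size, less $\log\iota_V$, is
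\[
\approx w(P,P')+\Big(1-r(P)+\sum_{\mathcal N}(G_{ij}-s_j)\Big)L.
\]
In the coordinates of $g_{\fb_{k+1}}$ the form has norm at most $Q^{s(P_1')L+O(h)}$. Dividing by this norm proves Claim 1.

\medskip\noindent\textbf{Claim 2.} \emph{For all rational $V$ we have $\|V\|_{\fb_{k+1},\Omega_k}\ge1$. In the special case we also have $\|V\|_{\fb_{k+1}^+,\Omega_k}\ge1$.}

\smallskip
Outside the special case this follows from Claim 1 and $\gamma_c\ge\gamma$. Consider the special case. Replacing $\fb_{k+1}$ by $\fb_{k+1}^+$ lowers logarithmic norms by at most $(m-1)z_{k+1}$, and $d^2z\le\gamma L/2$. So Claim 1 suffices if some non-special pair has $w(P,P')\ge-m^2z$. This covers all $V$ with $\dim V\ne m$.

Suppose next that $w(\{1\},\{n\})\ge z/4$. Use the matching $\{(1,n)\}$ in the proof of Claim 1. The form used there is a multiple of $p_1\wedge\dots\wedge p_m$, which has the same weight for both shapes. Hence both logarithmic norms are at least $z/4-(\tau-1)L-O(h)\ge0$.

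It remains to exclude the possibility that $\dim V=m$, $w(\{1\},\{n\})<z/4$, and $w<-m^2z$ on all other pairs. In that case
\[
\log\|g_{\fb_k^-}u_{A_k}V\|\le-(m-1)mz+z/4+O(h).
\]
By \eqref{eq:U}, $V$ is thin, so $v^k\notin V$. Expand $\omega\wedge u_{A_k}v^k$ in the basis $\pi^{-a_i^k}p_i$, $\phi_j$. The special coordinate of $\omega$ is multiplied either by $\phi_j(y^k)=0$ with $j<n$, or by $\pi^{-a_1^k}(A_ky^k+p^k)_1$. By \eqref{eq:target}, the latter has absolute value at most $Q^{-\tau L+O(h)}$. Since $\iota_{V+Fv^k}\ge\iota_V$ for the extended basis, we get
\[
\log\|g_{\fb_k}u_{A_k}(V+Fv^k)\|\le\max(z/4-\tau L,\,-m^2z)+O(h).
\]
This contradicts \eqref{eq:bal2}, and Claim 2 is proved.

\medskip\noindent\textbf{Claim 3.} \emph{In the special case, if \eqref{eq:bal} holds for both $\fb_k$ and $\fb_k^+$, then at most one subspace is thin at step $k$.}

\smallskip
Write $N(Y)=\log\|g_{\fb_k^-}u_{A_{k-1}}Y\|$. By \eqref{eq:bal}, every rational $Y$ satisfies
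\[
N(Y)\ge-\min(\dim Y,m-1)\,mz-O(h).
\]
Let $V\ne V'$ be thin, and put $W=V\cap V'$. Lemma \ref{lem:sub} gives $N(W)\le-(m-1)mz+2z/3+O(h)$. Hence $\dim W=m-1$.

Consider the coordinates of $g_{\fb_k}u_{A_{k-1}}\omega_W$, with absolute values divided by $\iota_W$. The one indexed by $(\{2,\dots,m\},\varnothing)$ has logarithm at most $2z/3+O(h)$. All others have logarithm at most $2z/3-mz+O(h)$. On passing to $\fb_k^+$, the first decreases by $(m-1)z$ and the others increase by at most $(m-1)z$. Thus $\log\|g_{\fb_k^+}u_{A_{k-1}}W\|\le-z/3+O(h)$. This contradicts \eqref{eq:bal} for $\fb_k^+$ and proves Claim 3.

\medskip
For large $k_0$, the conclusion of Claim 2 also holds for $k=k_0-1$, by \eqref{eq:expand} and Lemma \ref{lem:geo}(1). By Proposition \ref{prop:KM} and Claim 3, the construction therefore fails at step $k$ with probability $\ll Q^{-h_k/m}$. The total probability of failure tends to $0$ as $k_0\to\infty$. So for almost every $A$ the construction succeeds for some $k_0$.

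\medskip\noindent\textbf{Step 4: the limit.}
If the construction never fails, then by \eqref{eq:U} the $A_k$ converge to some $A_\infty\in\cM$ satisfying \eqref{eq:target} for all $k$. Since $a_i^k+c_iL_k=r_i(t_k+\tau L_k)+O(1)$, we have for $t_k\le t\le t_k+\tau L_k$
\[
\log\|g_tu_{A_\infty}v^k\|\le\max_{i,j}\big(-r_i(t_k+\tau L_k-t),\ -s_j(t-t_k)\big)+O(h_k).
\]
Put $\upsilon=(\tau-\delta)/3$. For some $\eta>0$, the right side is at most $-\eta t$ on the interval $[t_k+\upsilon L_k,\,t_k+(\tau-\upsilon)L_k]$, whose length is $(\delta+\upsilon)L_k$. Recall that $t_{k+1}-t_k=L_k+O(1)$ and that $\eps$ is small. If $\delta=1$, consecutive intervals overlap, so $A_\infty\in\Div^+(x)$. If $\delta<1$, their union has lower density at least $\delta$, so $A_\infty\in\Esc_\delta(x)$.

It remains to locate the digits that were changed. In row $i$ only the columns in $J_i$ are affected. We put all digits of the columns in $J_i^-$ into $\cD$. At step $k$, the entry $(i,j_l)$ changes by $\xi$. The nonzero digits of $\xi$ lie in an interval of positions that does not depend on $x$, $A$ or $k_0$. This interval has length $\theta_iL_k+O(h_k)$ and is located at $\lambda_{ij_l}t_k+O(L_k)$. We put these intervals, for all large $k$, into $\cD$. As $\sum_{k'\le k}L_{k'}\le(1+O(\eps))t_k$ for large $k$, their union has upper density at most $\theta_i/\lambda_{ij_l}+O(\eps)$. Hence the upper limit in the proposition is at most
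\[
\sum_{i:\,c_i>0}\Big(|J_i|-1+\frac{\theta_i}{\lambda_{ij_l}}\Big)+O(\eps)=\sum_iD_{S_i}(c_i)+O(\eps)\le D_S(\delta)+\sigma.\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{s:end}

\begin{proof}[Proof of Theorem \ref{thm:slice}]
The upper bounds were proved in Section \ref{s:cover}. If $\lambda(S)=\delta$, then $D_S(\delta)=|S|$ and nothing remains to be shown. Let $\lambda(S)>\delta$. As before, it suffices to consider matrices in $\cM$.

Take $\cD$ from Proposition \ref{prop:digits}, and let $\mathcal C\subset\cO^S$ be the compact group of points whose digits in $\cD$ vanish. Erasing these digits is a $1$-Lipschitz homomorphism $\cO^S\to\mathcal C$. By the proposition and Fubini's theorem, for almost every $B$ the image of $E_B\cap\cO^S$ has full Haar measure in $\mathcal C$. For large $N$, a ball of radius $Q^{-N}$ in $\mathcal C$ has measure at most $Q^{-N(|S|-D_S(\delta)-2\sigma)}$. The mass distribution principle gives $\dim_HE_B\ge|S|-D_S(\delta)-2\sigma$. Now let $\sigma\to0$ along a sequence.
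\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:Dani},
\[
\Div^+(R^d)=\VSing(r,s)\subset\Sing(r,s)\subset\Esc_1(R^d).
\]
Apply Theorem \ref{thm:slice} with $S=[m]\times[n]$, for which $\lambda(S)=m+n>1$. For equal weights all $\lambda_{ij}$ equal $\frac{m+n}{mn}$, so $D(1)=\frac{mn}{m+n}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:X}]
Let $\mathcal P$ be the group of block lower triangular matrices in $\SL_d(\cO)$. The maps $\cM\times\mathcal P\to X$, $(A,p)\mapsto u_Apx_0$, are locally bi-Lipschitz, and countably many of them cover $X$.

For the lower bound, apply Proposition \ref{prop:digits} with $S=[m]\times[n]$ to each $px_0$. The set $\cD$ does not depend on $p$. So erasing digits maps the Borel set in question onto an analytic subset of $\mathcal C\times\mathcal P$, which has full measure by Fubini's theorem. We conclude as in the proof of Theorem \ref{thm:slice}.

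For the upper bound, let $\lambda_l$ be as in \eqref{eq:D} for $S=[m]\times[n]$. The numbers $\lambda_{ij}$ in any one row or column have sum greater than $1$. Hence $\lambda_l>\max(r_i,s_j)$ for all $i,j$. Put $\varrho=Q^{-\lambda_lt}$, and let $p'\in\mathcal P$ be within $\varrho$ of the identity. Then $u_Ap'=p''u_{A'}$, where $p''\in\mathcal P$ is within $\varrho$ of the identity and $\|A-A'\|\le\varrho$. For large $t$ we have $g_{t'}p''g_{t'}^{-1}\in\SL_d(\cO)$ for all $t'\le t$.

Write $Z_t(x)=Z_t(x,\delta-\eps,\rho)$. It follows that the fiber over $p$ of the $\varrho$-neighborhood of $\{(A,p_1):A\in Z_t(p_1x_0)\}$ lies in the $\varrho$-neighborhood of $Z_t(px_0)$. Since $\sys(px_0)=\sys(x_0)$, the latter satisfies \eqref{eq:nbhd} uniformly in $p$. The argument of Section \ref{s:cover} now bounds the packing dimension by $\dim X-D(\delta)$.
\end{proof}

\end{document}
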